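# Optimal Queueing Mechanisms with Private Delay Costs: Myerson Meets Mendelson

Claude

*Autonomous unpublished manuscript*

**Abstract.** A service provider faces randomly arriving customers with private values. A customer with value $v$ loses $\alpha+\beta v$ per unit of delay, so his impatience is private as well. Earlier exact solutions either ignore the state of the queue or assume a common delay cost. We find the revenue-maximizing mechanism among all history-dependent mechanisms, for all $\alpha,\beta\ge0$ and without a regularity assumption on values. The facility may have servers of different speeds, block service, and Markov-modulated rates. The optimum serves customers in order of virtual value. It expels a customer when his virtual value is at or below a threshold that depends only on his rank and the exogenous environment. Truthful reporting remains optimal when the queue is public. Under constant rates and $\alpha>0$, an explicit recursion gives the thresholds.

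## 1 Introduction

Customers who value a service highly are often the ones who lose most by waiting. Afèche and Mendelson (2004) model this with a delay cost that has both a fixed part and a part proportional to the customer's value. Their paper, like most work following Mendelson and Whang (1990), uses prices and priorities that do not respond to the current queue.

A provider who sees the queue can do more. She can reject an arrival during congestion, or expel one customer to make room for another. Che and Choi (2025) find the optimal mechanism of this kind for a single server with constant rates and a common, known delay cost. To our knowledge, no exact solution has been available when delay costs are private.

Private delay costs raise two difficulties. First, the provider cannot simply reimburse waiting, and incentive compatibility restricts service probabilities and delays jointly. Second, the most valuable customers are also the most expensive to hold, so it is unclear whom to expel.

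We solve the problem for delay costs $\alpha+\beta v$ with $\alpha,\beta\ge0$. The optimal mechanism ranks customers by virtual value and gives the fastest service to the highest ranks. It keeps the customer in position $k$ exactly when his virtual value exceeds a threshold $\hat y_k$. The thresholds rise with $k$ and do not depend on what the other customers reported.

The reason is that the value of the queue is a sum of one-variable functions, one for each rank. These functions are convex, and their slopes fall with rank. The slope is exactly the quantity that incentive compatibility requires to be monotone. The same properties therefore solve both the control problem and the screening problem.

The argument also covers server pools, periodic blocks and fluctuating demand, for which the result appears to be new even when $\beta=0$. It does not cover $\alpha<0$.

Section 2 gives the model. Sections 3 and 4 solve a relaxation and implement its solution. Section 5 computes the thresholds, and Section 6 treats welfare. Earlier work is discussed in Section 7. The appendices contain the proofs.

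## 2 Setup

**Facility.** Time is continuous. An exogenous environment $z$ takes finitely many values and is driven by finitely many clocks. Clock $e$ rings at rate $r_e(z)$ and moves the environment to $e(z)$. The resulting Markov chain is irreducible. There are two kinds of clocks:

- An *arrival clock* brings one customer.
- A *block clock* lets the provider serve up to $n_e\ge0$ customers at once. If $n_e=0$, it only changes the environment.

There are also $s\ge0$ preemptive servers with speeds $m_1(z)\ge\dots\ge m_s(z)\ge0$. A server holds at most one customer, and a customer uses at most one server. A customer on server $i$ finishes at rate $m_i(z)$. Write $m_i=0$ for $i>s$, and
$$\mu_k=\sum_{i\le k}m_i,\qquad r=\sum_e r_e .$$
The system starts empty.

**Customers.** Values are i.i.d. and independent of the clocks and service times. Their distribution $F$ has a continuous positive density $f$ on $[\underline v,1]$, where $0\le\underline v<1$. A customer with value $v$ who stays for time $t$ and pays $p$ receives
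$$v\,\mathbf 1\{\text{served}\}-(\alpha+\beta v)\,t-p .$$
Here $\alpha,\beta\ge0$ and $\gamma:=\alpha+\beta>0$.

**Mechanisms.** Each customer reports a value on arrival. The provider commits to admission, expulsion, scheduling and payment rules. These may be random and may depend on the entire history. She may leave capacity idle or hold back finished jobs.

Consider a customer who arrives at time $\tau$ and reports $v$. Let $X_\tau(v)$ be his probability of service, $W_\tau(v)$ his expected stay, and $P_\tau(v)$ his expected payment, all finite. Put $q_\tau=X_\tau-\beta W_\tau$. A mechanism is *feasible* if, for all $\tau,v,v'$,
$$U_\tau(v):=vq_\tau(v)-\alpha W_\tau(v)-P_\tau(v)\ge0,\tag{IR}$$
$$U_\tau(v)\ge vq_\tau(v')-\alpha W_\tau(v')-P_\tau(v').\tag{IC}$$
These are the constraints for customers who know only their value and arrival time. Any implementation in which they know more must also satisfy them.

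Let $R_T$ be the expected total payment of the customers who arrive by time $T$. The provider maximizes $\limsup_T R_T/T$ over feasible mechanisms.

## 3 The Relaxed Program

### 3.1 Virtual surplus

Let $J(v)=v-(1-F(v))/f(v)$, and let $\bar J$ be its ironed version. We use the following facts from Myerson (1981, Section 6). The function $\bar J$ is nondecreasing and at most $1$. For every bounded nondecreasing $q$,
$$\int Jq\,dF\le\int\bar Jq\,dF,\tag{1}$$
with equality if $q$ is a function of $\bar J$.

Call $Y(v)=\max\{\bar J(v),0\}\in[0,1]$ the customer's *score*. We also write $Y$ for the score of a random arrival.

In the **relaxed program**, scores are observed. Serving a customer with score $y$ earns $y$, and holding him costs $\alpha+\beta y$ per unit time. Let $S_T$ be earnings minus costs during $[0,T]$. A policy may be any nonanticipating rule.

**Lemma 1.** *For every feasible mechanism there is a policy in the relaxed program such that $R_T\le \mathbb E S_T+C$ for all $T$. The constant $C$ depends only on the primitives.*

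### 3.2 Rank equations

We look for functions $w_k(y,z)$ that measure the value of a customer with score $y$ in position $k\ge1$. By convention $w_k(y,z)=y$ for $k\le0$, which represents a customer who has just been served. Put $d_k=w_k-w_{k+1}$.

Each clock transforms these functions. For $k\ge1$, define
$$(O_ew)_k(y,z)=\begin{cases}w_k(y,z)-\mathbb E\,d_k(\min\{y,Y\},z)&\text{for an arrival clock},\\ w_{k-n_e}(y,z)&\text{for a block clock}.\end{cases}$$
The net flow associated with position $k$ is
$$\begin{aligned}D_k(y,z)={}&\sum_e r_e(z)\big[(O_ew)_k(y,e(z))-w_k(y,z)\big]\\&+m_k(z)\,[y-w_k(y,z)]+\mu_{k-1}(z)\,d_{k-1}(y,z)-\alpha-\beta y .\end{aligned}\tag{2}$$

Fix $\Gamma>\max_z\{r(z)+\mu_s(z)\}$. Let $\delta=\gamma/\Gamma$ and $B=\max\{1,s,\max_e n_e\}$. Let $\mathcal W$ be the set of arrays of continuous functions on $[0,1]$ such that, in every environment:

- **(W1)** For $k\ge1$, $w_k$ is convex and nondecreasing, with $w_k(0)=0$.
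- **(W2)** For $k\ge0$, $d_k$ is nondecreasing.
- **(W3)** For $k\ge1$, $w_k(y)\le y\,\big(1-\delta\lfloor (k-1)/B\rfloor\big)^+$.

Thus all slopes lie in $[0,1]$ and fall with rank. Moreover, $w_k\equiv0$ for $k>\bar K:=B\lceil1/\delta\rceil$.

Given $w\in\mathcal W$, define the **thresholds**
$$\hat y_k(z)=\max\{y\in[0,1]:w_k(y,z)=0\}.$$
They are nondecreasing in $k$ and equal $1$ for $k>\bar K$. The associated **threshold policy** has two parts.

- **Service.** Rank customers by decreasing score, placing later arrivals first among ties. Put the $k$-th customer on the $k$-th server, and fill each block from the top.
- **Retention.** After every event, keep the $k$-th customer if and only if his score exceeds $\hat y_k(z)$. This rule also decides admission.

Scores fall with rank while thresholds rise, so the retained customers form an initial segment of the ranking.

**Theorem 1.** *There is $w\in\mathcal W$ such that, for all $k\ge1$, $y$ and $z$,*
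$$D_k(y,z)\le0,\qquad\text{with equality whenever }w_k(y,z)>0.\tag{3}$$
*For any such $w$, let*
$$g=\sum_z\pi(z)\sum_{e\ \mathrm{arrival}}r_e(z)\,\mathbb E\,w_1(Y,e(z)),$$
*where $\pi$ is the stationary law of the environment. There is a constant $C$ such that every policy has $\mathbb ES_T\le gT+C$, and the threshold policy has $\mathbb ES_T\ge gT-C$.*

## 4 Optimal Mechanism

Fix $w$ as in Theorem 1. Under the threshold policy, a customer's prospects depend only on his score $y$, his rank $k$ and the environment $z$. Let $X_k(y,z)$ be his probability of service and $W_k(y,z)$ his expected remaining stay. Both are zero if $y\le\hat y_k(z)$. Let $\psi_k(y,z)$ be the left derivative of $w_k$ in $y$.

**Lemma 2.** *For every $y\in(0,1]$, $k\ge1$ and $z$,*
$$W_k(y,z)\le1/\gamma,\qquad X_k(y,z)-\beta W_k(y,z)=\psi_k(y,z).$$

Suppose a customer arrives to find scores $x=(x_1,x_2,\dots)$, and the environment after his arrival is $z$. If he reports $v$, his score is $y=Y(v)$ and his rank is $k=1+\#\{i:x_i>y\}$. Write
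$$W(v)=W_k(y,z),\qquad q(v)=X_k(y,z)-\beta W_k(y,z),$$
suppressing the dependence on $(x,z)$. The mechanism $\phi^*$ is as follows.

- **Allocation.** Run the threshold policy on the reported scores.
- **Entry fee.** On arrival, charge $vq(v)-\int_{\underline v}^vq(u)\,du+\beta W(v)$.
- **Rebate.** Pay each customer $\gamma$ per unit of time that he stays.

**Theorem 2.** *The mechanism $\phi^*$ is feasible and maximizes long-run revenue, which equals $g$. Suppose a customer observes the whole history and expects others to report truthfully and stay. Then it is optimal for him to participate, report truthfully, and stay until he is served or expelled.*

The optimum never delays a finished job, and it leaves capacity unused only when no retained customer can use it. If $J$ is strictly increasing, distinct admitted values receive distinct priorities. The queue never holds more than $\bar K$ customers, even if all of them have the highest value.

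## 5 Computing the Thresholds

Suppose the environment is constant. Customers arrive at rate $\lambda$, and blocks with $j\ge1$ slots arrive at rate $b_j$. Let $b=\sum_jb_j$, assume $m_1+b>0$, and put $\Lambda(y)=\lambda\Pr(Y\ge y)$. The thresholds can then be found in one upward pass through the scores.

**Proposition 1.** *Let $\alpha>0$ and $\hat y_0=0$. For $y\in(\hat y_K,\hat y_{K+1}]$, the slopes are the unique solution of*
$$(\mu_k+b+\Lambda)\psi_k=m_k-\beta+\mu_{k-1}\psi_{k-1}+\sum_jb_j\psi_{k-j}+\Lambda\psi_{k+1},\qquad1\le k\le K,\tag{4}$$
*where $\psi_k=1$ for $k\le0$ and $\psi_{K+1}=0$. Extend $w_1,\dots,w_K$ from $\hat y_K$ by integrating this solution. Then $\hat y_{K+1}$ is the smallest $y\in[\hat y_K,1]$ such that*
$$m_{K+1}y+\mu_Kw_K(y)+\sum_jb_jw_{K+1-j}(y)\ge\alpha+\beta y,\tag{5}$$
*and it equals $1$ if there is no such $y$.*

For example, take blocks of $n$ slots at rate $b>\gamma$, with no servers. The first $n$ positions share the threshold $\alpha/(b-\beta)$. Any later threshold below $1$ satisfies $b\,w_{k-n}(\hat y_k)=\alpha+\beta\hat y_k$.

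Without blocks, the recursion has a closed form. Define
$$p_i(y)=\frac{\Lambda(y)^i}{\mu_1\cdots\mu_i},\qquad G_K(y)=\frac{\sum_{i=0}^Kp_i(y)(\mu_i-\beta i)}{\sum_{i=0}^Kp_i(y)},$$
with $p_0=1$.

**Corollary 1.** *If $\alpha>0$ and $b=0$, then $\hat y_{K+1}$ is the smallest $y\in[\hat y_K,1]$ with*
$$(m_{K+1}-\beta)\,y+\int_{\hat y_K}^y\big[\mu_K-\beta K-G_K(u)\big]\,du\ge\alpha,$$
*or $1$ if there is none. The optimal revenue is $\sum_K\int_{\hat y_K}^{\hat y_{K+1}}G_K(y)\,dy$.*

As an illustration, take one server of speed $1$, values uniform on $[0,1]$, $\lambda=2$, $\alpha=0.1$ and $\beta=0.2$. Then $\hat y_1=1/8$, and $\hat y_2$ solves
$$0.8\ln\frac{1.875}{2-y}=0.1+0.2y,$$
so $\hat y_2\approx0.562$. In terms of values, the first two positions require $v>0.5625$ and $v>0.781$ (approximately).

Using the state can matter a great deal. Call a mechanism *static* if it admits each customer with a probability that depends only on his report and serves everyone it admits, under any priority rule.

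**Proposition 2.** *With one server and uniform values, the ratio of $g$ to the best steady-state revenue of a static mechanism is unbounded, even when $\alpha=\beta$.*

## 6 Welfare Maximization

Suppose the provider maximizes revenue plus $\omega\in[0,1]$ times customer surplus.

**Proposition 3.** *Lemmas 1 and 2, Theorems 1 and 2, Proposition 1 and Corollary 1 hold for this objective when $J$ is replaced by $v-(1-\omega)(1-F(v))/f(v)$.*

In particular, total welfare is maximized by ranking customers by value and applying the corresponding thresholds.

## 7 Related Literature

Naor (1969) introduced state-dependent admission for identical customers. Mendelson and Whang (1990) introduced incentive-compatible priority pricing. Afèche and Mendelson (2004), Katta and Sethuraman (2005), Afèche (2013) and Afèche and Pavlin (2016) study revenue when delay costs are private, using menus or auctions that do not condition on the queue. Our preferences include the case of Afèche and Pavlin's affine model in which the ratio of value to delay cost rises with the type. Akan, Ata and Olsen (2012) study congestion-dependent quotation in a large-capacity limit. Huberman, Leshno and Moallemi (2021) analyze equilibrium fees under Poisson block arrivals.

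The closest result is due to Che and Choi (2025). They prove that priority by value with rank thresholds is optimal for one server, constant rates, regular values and $\beta=0$. Their proof uses a linear program over the stationary laws of order statistics. Corollary 1 reduces to their threshold formula in that case. Following a customer's rank as an absorbed Markov chain, as in Lemma 2, generalizes their gambler's ruin calculation. They also treat storable goods and dominant-strategy implementation, which we do not.

Value functions that separate across order statistics go back to Derman, Lieberman and Ross (1972). Board and Skrzypacz (2016) obtain cutoffs that do not depend on other buyers' values when a fixed stock is sold. Preserving a class of functions under event operators is a standard technique in queueing control (Koole, 2007), and expulsion as a control appears in Xu and Shanthikumar (1993). The new ingredients here are the class $\mathcal W$ and the identification of its slopes with the incentive term $X-\beta W$.

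## 8 Conclusion

For delay costs $\alpha+\beta v$ with $\alpha,\beta\ge0$, the optimal dynamic mechanism needs only a priority order and one threshold for each rank and environment.

The sign of $\alpha$ matters. If $\alpha<0$, the most valuable customers have the lowest ratio of value to delay cost, and the provider may prefer to expel them first. That case remains open, as does the case in which value and delay cost are two separate private parameters.

## References

- Afèche, P. (2013). Incentive-compatible revenue management in queueing systems: Optimal strategic delay. *M&SOM* 15.
- Afèche, P., and H. Mendelson (2004). Pricing and priority auctions in queueing systems with a generalized delay cost structure. *Management Science* 50.
- Afèche, P., and J. M. Pavlin (2016). Optimal price/lead-time menus for queues with customer choice. *Management Science* 62.
- Akan, M., B. Ata, and T. Olsen (2012). Congestion-based lead-time quotation for heterogenous customers with convex-concave delay costs. *Operations Research* 60.
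- Board, S., and A. Skrzypacz (2016). Revenue management with forward-looking buyers. *Journal of Political Economy* 124.
- Che, Y.-K., and A. B. Choi (2025). Optimal auction design for dynamic stochastic environments: Myerson meets Naor. arXiv:2505.22862.
- Derman, C., G. Lieberman, and S. Ross (1972). A sequential stochastic assignment problem. *Management Science* 18.
- Huberman, G., J. Leshno, and C. Moallemi (2021). Monopoly without a monopolist. *Review of Economic Studies* 88.
- Katta, A., and J. Sethuraman (2005). Pricing strategies and service differentiation in queues. Working paper, Columbia University.
- Koole, G. (2007). *Monotonicity in Markov Reward and Decision Chains*. Now Publishers.
- Mendelson, H., and S. Whang (1990). Optimal incentive-compatible priority pricing for the M/M/1 queue. *Operations Research* 38.
- Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6.
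- Naor, P. (1969). The regulation of queue size by levying tolls. *Econometrica* 37.
- Xu, S., and J. G. Shanthikumar (1993). Optimal expulsion control. *Operations Research* 41.

## Appendix A. Proof of Lemma 1

Fix an arrival time $\tau$ and drop it from the notation. By (IC), $q$ is nondecreasing and $U'=q$ almost everywhere. Unlike a service probability, $q$ can be negative. Let $v_0=\inf\{v:q(v)\ge0\}$, with $v_0=1$ if this set is empty.

For $v<v_0$, (IR) gives $P(v)\le vq(v)-\alpha W(v)\le0$. For $v>v_0$, it gives $U(v)\ge\int_{v_0}^vq$. Integrating by parts and applying (1) to $q^+$,
$$\int P\,dF\le\int_{v_0}^1(Jq-\alpha W)\,dF\le\int_{v_0}^1(\bar Jq-\alpha W)\,dF .$$
The last integrand is nonpositive where $\bar J\le0$. Call a customer *relevant* if $v>v_0$ and $\bar J(v)>0$. Then
$$\int P\,dF\le\int_{\text{relevant}}\big[YX-(\alpha+\beta Y)W\big]\,dF.\tag{6}$$

Relevance is known on arrival. Define a policy for the relaxed program that simulates the mechanism but retains only relevant customers. Capacity assigned to anyone else is left idle, and finished jobs are released at once. Releasing them cannot lower the right side of (6). Hence $R_T$ is at most $\mathbb ES_T$ plus the expected net contribution after $T$ of the customers present at $T$.

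For $y\in[0,1]$ we have $\alpha+\beta y\ge\gamma y$. A customer served more than $1/\gamma$ after $T$, or never served, therefore contributes at most zero after $T$. Every other customer contributes at most one. The expected number of services in $(T,T+1/\gamma]$ is at most
$$C=\gamma^{-1}\max_z\Big\{\mu_s(z)+\sum_{e\ \mathrm{block}}r_e(z)n_e\Big\}.$$
This proves the lemma. ∎

## Appendix B. Proof of Theorem 1

### B.1 Existence

For $w\in\mathcal W$ and $k\ge1$, put $N_k=\Gamma w_k+D_k$. By (2),
$$N_k=\sum_er_e(O_ew)_k+m_ky+\mu_{k-1}w_{k-1}+(\Gamma-r-\mu_k)w_k-\alpha-\beta y,\tag{7}$$
where $(O_ew)_k$ is evaluated in environment $e(z)$. The coefficients of the terms preceding $-\alpha-\beta y$ are nonnegative and sum to $\Gamma$. Define $(\mathcal Tw)_k=N_k^+/\Gamma$. We show that $\mathcal T$ maps $\mathcal W$ into itself.

*The clock operators.* We claim that each $(O_ew)_k$ is convex, vanishes at zero, and has slopes in $[0,1]$ that fall with $k$. For a block this is immediate.

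For an arrival, fix the realized score $u$. The function $w_k(y)-d_k(\min\{y,u\})$ has the slope of $w_{k+1}$ below $u$ and the slope of $w_k$ above $u$. By (W2), its slope does not drop at $u$, so it is convex. The remaining properties follow from (W1) and (W2), and all of them survive averaging over $u$. Also $(O_ew)_k\le w_k$, because $d_k\ge0$.

*Property (W1).* By (7), $N_k$ is convex, its slopes are at most $\Gamma$, and $N_k(0)=-\alpha\le0$. Thus $N_k^+$ is convex, nonnegative and zero at zero. It is therefore nondecreasing.

*Property (W2).* The case $k=0$ follows from the slope bound. For $k\ge1$, subtraction in (7) gives
$$\begin{aligned}N_k-N_{k+1}={}&\sum_er_e\big[(O_ew)_k-(O_ew)_{k+1}\big]+(m_k-m_{k+1})(y-w_k)\\&+\mu_{k-1}d_{k-1}+(\Gamma-r-\mu_{k+1})d_k .\end{aligned}$$
Every term is nondecreasing and zero at zero. In particular, $N_k\ge N_{k+1}$.

The set where $N_{k+1}>0$ is empty or has the form $(t,1]$. On this set, $N_k^+-N_{k+1}^+$ equals $N_k-N_{k+1}$. Elsewhere it equals $N_k^+$. Both pieces are nondecreasing and the function is continuous, so (W2) holds.

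*Property (W3).* For $k\le B$, (7) gives $N_k\le\Gamma y$. For $k>B$, we have $m_k=0$, and each function averaged in (7) is at most $w_{k-B}$ in some environment. Put $j=\lfloor(k-1)/B\rfloor$. Since $\alpha+\beta y\ge\gamma y$,
$$N_k/\Gamma\le y\big(1-\delta(j-1)\big)^+-\delta y .$$
The positive part of the right side is $y(1-\delta j)^+$, as required.

The set $\mathcal W$ is closed and convex and contains the zero array. Its members have at most $\bar K$ nonzero ranks in each environment, and they are bounded and 1-Lipschitz. By Arzelà–Ascoli, $\mathcal W$ is compact in the uniform norm. The map $\mathcal T$ is continuous, so Schauder's theorem gives a fixed point. The equation $w_k=(w_k+D_k/\Gamma)^+$ is equivalent to (3).

### B.2 Best actions

For a queue with scores $x_1\ge\dots\ge x_n$, define
$$H(x,z)=\sum_{k=1}^nw_k(x_k,z)\in[0,\bar K].$$
View $H$ as a function of the unordered scores. Adding a score of zero leaves it unchanged. Raising one score by $\varepsilon$ raises it by an amount in $[0,\varepsilon]$, because $H$ is continuous at ties and has slopes in $[0,1]$ between them. Three facts follow.

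1. Expelling a customer cannot increase $H$.
2. The gain from serving customer $i$, namely $x_i+H(x\setminus x_i,z)-H(x,z)$, is nonnegative and nonincreasing in $i$. Assigning servers in rank order therefore maximizes the expected gain.
3. In a block, earnings plus the remaining $H$ weakly increase if an unused slot is filled, or if a served customer is exchanged for a higher-scoring unserved one. Filling from the top is therefore best.

### B.3 Verification

Inserting a score $u$ into the queue gives the identity
$$H(x\cup u,z)=w_1(u,z)+\sum_{k=1}^n\big[w_k(x_k,z)-d_k(\min\{x_k,u\},z)\big].\tag{8}$$
To check it, suppose $u$ takes rank $j+1$. Its own term is $w_{j+1}(u)=w_1(u)-\sum_{k\le j}d_k(u)$. Each later customer $k$ moves back one place and loses $d_k(x_k)$.

If a block is filled from the top, earnings plus the remaining $H$ equal $\sum_kw_{k-n_e}(x_k,e(z))$. If customer $i$ finishes on a server, earnings plus the change in $H$ equal
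$$x_i-w_i(x_i,z)+\sum_{k>i}d_{k-1}(x_k,z).$$

Since the environment is irreducible and finite, there is a function $\eta$ solving
$$\sum_er_e(z)\big[\eta(e(z))-\eta(z)\big]+\sum_{e\ \mathrm{arrival}}r_e(z)\,\mathbb Ew_1(Y,e(z))=g .$$
Let $h=H+\eta$. Suppose service follows rank order, and leave expulsions aside. Summing the expressions above, the expected net reward rate plus the drift of $h$ is
$$g+\sum_{k=1}^nD_k(x_k,z).\tag{9}$$

By (3), this is at most $g$. By Section B.2, other service decisions and expulsions can only lower it. Hence $S_t+h(x_t,z_t)-gt$ is a supermartingale under every policy. Integrability holds because the queue is no longer than the number of arrivals. As $h$ is bounded, $\mathbb ES_T\le gT+C$.

The threshold policy expels only a final segment of customers whose terms $w_k(x_k,z)$ vanish. This leaves $h$ unchanged. Every retained customer has $w_k(x_k,z)>0$, so (9) equals $g$. The process is then a martingale, and $\mathbb ES_T\ge gT-C$. ∎

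## Appendix C. Proofs of Lemma 2 and Theorem 2

**Lemma 2.** Follow a customer with score $y>0$. Customers behind him never affect his rank. A customer ahead of him is expelled only if he is expelled too. His state $(k,z)$ therefore evolves as a Markov chain:

- An arrival moves him to rank $k+1$ with probability $\Pr(Y\ge y)$.
- A block moves him to rank $k-n_e$, and he is served if this is at most zero.
- He finishes on a server at rate $m_k$, and moves to rank $k-1$ at rate $\mu_{k-1}$.
- He is expelled on reaching a state with $w_k(y,z)=0$.

Let $\mathcal A$ be the generator of this chain and $\sigma$ its exit time. Assign the value $y$ to service and $w_k(y,z)$ to every other state, and call this function $\tilde w$. In a retention state, $D_k(y,z)=0$. Since $d_k\ge0$,
$$\mathbb E\,d_k(\min\{y,Y\},z')\ge\Pr(Y\ge y)\,d_k(y,z')$$
for every environment $z'$. Comparing (2) with the chain gives $\mathcal A\tilde w\ge\alpha+\beta y\ge\gamma y$. As $0\le\tilde w\le y$, Dynkin's formula yields $\gamma y\,\mathbb E\min\{\sigma,t\}\le y$ for every $t$. Thus $\mathbb E\sigma\le1/\gamma$.

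In a retention state, $D_k(\cdot,z)$ vanishes on a left neighborhood of $y$. The left derivative of $\mathbb E\,d_k(\min\{y,Y\})$ is $\Pr(Y\ge y)(\psi_k-\psi_{k+1})$. Differentiating (2) from the left therefore gives
$$\mathcal A\psi=\beta,\tag{10}$$
where $\psi=1$ at service and $\psi=0$ at expulsion. Dynkin's formula now gives $\psi_k=X_k-\beta W_k$. ∎

**Theorem 2.** Fix the state $(x,z)$ faced by an arrival. A higher report weakly raises his score and weakly improves his rank. By (W1) and (W2), $\psi_k(y,z)$ is nonnegative, nondecreasing in $y$ and nonincreasing in $k$. A score of zero is rejected and has $q=0$. Lemma 2 therefore shows that $q(v)$ is nonnegative and nondecreasing.

The rebate $\gamma$ is at least $\alpha+\beta v$. After any report, staying is thus at least as good as leaving.

Net of the expected rebate, the payment for report $v'$ is
$$P(v')=v'q(v')-\alpha W(v')-\int_{\underline v}^{v'}q .$$
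A customer with value $v$ who reports $v'$ obtains
$$(v-v')\,q(v')+\int_{\underline v}^{v'}q\ \le\ \int_{\underline v}^{v}q ,$$
with equality at $v'=v$. The right side is nonnegative. Truthful reporting and participation are therefore optimal at every history. Averaging over histories gives (IC) and (IR).

The arrival's value is independent of $(x,z)$, and $q$ depends on $v$ only through $\bar J(v)$. Integration by parts and the equality case of (1) give
$$\int P\,dF=\int(\bar Jq-\alpha W)\,dF=\int\big[YX-(\alpha+\beta Y)W\big]\,dF .$$
So $R_T$ differs from $\mathbb ES_T$ only through the remaining contributions of customers present at $T$. There are at most $\bar K$ of them. By Lemma 2, each has an expected contribution of absolute value at most $2$. Theorem 1 gives $R_T/T\to g$. By Lemma 1 and Theorem 1, no feasible mechanism earns more. ∎

## Appendix D. Proofs for Section 5

**Proposition 1.** For $y\in(\hat y_K,\hat y_{K+1}]$, the retention states are exactly the ranks $1,\dots,K$. Equation (10) is then (4). Since $m_1+b>0$, the rank chain is absorbed almost surely, so the solution is unique.

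On $[0,\hat y_{K+1}]$, both $w_{K+1}$ and $w_{K+2}$ vanish. There (7) becomes
$$N_{K+1}(y)=m_{K+1}y+\mu_Kw_K(y)+\sum_jb_jw_{K+1-j}(y)-\alpha-\beta y .$$
The function $N_{K+1}$ is convex on $[0,1]$ and equals $-\alpha<0$ at zero. It is nonpositive on $[0,\hat y_{K+1}]$ and positive beyond that interval. Hence it is strictly negative on $[0,\hat y_{K+1})$, and it vanishes at $\hat y_{K+1}$ whenever $\hat y_{K+1}<1$. The extension defined by (4) agrees with $w$ up to $\hat y_{K+1}$, which proves (5). ∎

**Corollary 1.** With $b=0$, summing (4) over $k\le j$ gives
$$\mu_j\psi_j-\Lambda\psi_{j+1}+\Lambda\psi_1=\mu_j-\beta j,\qquad0\le j\le K .$$
Multiply by $p_j$ and sum over $j$. Because $p_j\Lambda=p_{j+1}\mu_{j+1}$, the first two terms telescope to zero. Thus $\Lambda\psi_1=G_K$, and the case $j=K$ gives
$$\mu_K\psi_K=\mu_K-\beta K-G_K .$$
Substituting into (5), with $w_K(\hat y_K)=0$, gives the recursion. Finally,
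$$g=\lambda\,\mathbb Ew_1(Y)=\int_0^1\Lambda(y)\,\psi_1(y)\,dy,$$
which is the stated sum. ∎

**Proposition 2.** Let the server have speed $1$, and let $\alpha=\beta=(1-\varepsilon)/2$ with $0<\varepsilon<1$.

Consider a static mechanism in steady state. Its admitted relevant customers, in the sense of Appendix A, form a Poisson stream of some rate $a<1$. Each type has an expected stay $t\ge1$ conditional on admission, so
$$y-(\alpha+\beta y)t\le\varepsilon-\alpha(t-1).$$
Their average stay is at least the M/M/1 value $1/(1-a)\ge1+a$. By (6), revenue is at most $a(\varepsilon-\alpha a)\le\varepsilon^2/(4\alpha)$, for every $\lambda$.

In the relaxed program, consider the policy that admits a customer only if the system is empty and his score exceeds $1-\varepsilon/2$. While busy, it earns at a net rate of at least $\varepsilon/2$. Its busy fraction tends to one as $\lambda\to\infty$. By Theorem 1, $g\ge\varepsilon/4$ for large $\lambda$. The ratio is then at least $\alpha/\varepsilon$, which diverges as $\varepsilon\to0$. ∎

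## Appendix E. Proof of Proposition 3

A customer's contribution to the objective is
$$P+\omega U=vq-\alpha W-(1-\omega)U .$$
It is nonpositive where $q<0$. On the remaining types, the integration in Appendix A produces the modified virtual value in place of $J$. Its ironed version is again nondecreasing, is at most $1$, and satisfies (1).

Appendices B and C, and the proofs of Proposition 1 and Corollary 1, use no other property of the score distribution. Under $\phi^*$ we have $U(\underline v)=0$ and $q\ge0$, so the bound is attained. ∎
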